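\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\mld}{\mathrm{mld}}
\newcommand{\mldK}{\mathrm{mld}^{\mathrm K}}
\newcommand{\MldK}{\mathrm{Mld}^{\mathrm K}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\nvol}{\widehat{\mathrm{vol}}}
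\numberwithin{equation}{section}

\begin{document}

\title[Failure of ACC for Koll\'ar components]{Failure of ACC for minimal log discrepancies of Koll\'ar components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhuang's ACC conjecture predicts that the minimal log discrepancies of Koll\'ar components satisfy the ascending chain condition, once the dimension and a finite coefficient set are fixed. We disprove it in every dimension $n\ge 3$. In fact, every rational number in $(0,n-2]$ is the value of this invariant on some $n$-dimensional klt singularity without boundary. The conjecture also fails for K-semistable Fano cones of dimension $3$ with an isolated singularity, and for isolated terminal singularities in every dimension $n\ge 4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal log discrepancy (mld) is a basic measure of the singularities that occur in the Minimal Model Program. Shokurov conjectured that the mlds in a fixed dimension satisfy the ascending chain condition (ACC). He showed that this, together with lower semicontinuity, implies the termination of flips \cite{Sho04}, and a proof of lower semicontinuity has recently been given by Landi \cite{Lan26}. The ACC is known, for example, for surfaces \cite{Ale93}, for toric singularities \cite{Bor97,Amb06}, and for exceptional singularities \cite{Mor21,HLS19}.

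Among the divisors over a klt singularity, the \emph{Koll\'ar components} play a special role. They are the exceptional divisors of plt blow-ups. They always exist \cite{Xu14}, they carry the structure of a klt log Fano pair, and they approximate the local volume $\nvol(o,X,\Delta)$ of the singularity \cite{Li18,LX20}. In \cite{Zhu24a}, Zhuang introduced the \emph{minimal log discrepancy of Koll\'ar components} of a klt singularity $o\in (X,\Delta)$:
\[
\mldK(o,X,\Delta):=\inf\{A_{(X,\Delta)}(S)\mid S\text{ is a Koll\'ar component over }o\in(X,\Delta)\}.
\]
He proved that singularities with $\nvol$ bounded from below and $\mldK$ bounded from above are bounded up to special degeneration. The same invariant governs the boundedness of K-semistable Fano cones \cite{Zhu24b,XZ24}.

In this paper we study which numbers occur as values of $\mldK$. We first state the ACC conjecture for this invariant and our main theorem. We then show that several natural restrictions on the singularities do not rescue the conjecture.

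\subsection{The ACC conjecture for Koll\'ar components}

By analogy with Shokurov's conjecture, Zhuang proposed the following.

\begin{conjecture}[{\cite[Section 1]{Zhu24a}}]\label{conj:acc}
Let $n$ be a positive integer and $I\subset[0,1]$ a finite set. Then the set
\[
\MldK_{n,I}:=\left\{\mldK(o,X,\Delta)\ \middle|\ \begin{array}{l} o\in(X,\Delta)\text{ is klt of dimension }n,\\ \text{the nonzero coefficients of $\Delta$ lie in }I\end{array}\right\}
\]
satisfies the ACC.
\end{conjecture}

There is good evidence for this. When $\Delta=0$, we have $\mldK=\mld$ for toric singularities and for surfaces \cite{LX23}, so the conjecture holds in these cases. Xu and Zhuang \cite{XZ24} proved that $\mldK$ is bounded from above when the local volume is bounded from below, extending the three-dimensional case in \cite{Zhu24a}. It follows that $\mldK$ takes only finitely many values on such singularities (see Section \ref{sec:volumes}).

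Our main result disproves Conjecture \ref{conj:acc} for all $n\ge3$ and all $I$. Without boundary, it determines all the values up to $n-2$.

\begin{theorem}\label{thm:main}
Let $n\ge 3$. For every rational number $0<a\le n-2$, there is an $n$-dimensional klt singularity $o\in X$ with $\mldK(o,X)=a$. That is,
\[
\MldK_{n,\emptyset}\cap(0,n-2]=\bQ\cap(0,n-2].
\]
\end{theorem}

The usual mld behaves very differently. For instance, the mld of an isolated klt threefold singularity never lies in $(\frac{12}{13},1)$ \cite{Jia21,LX21}.

\subsection{Isolated, K-semistable, and terminal singularities}

In dimension $3$, there are counterexamples among cyclic quotients of Brieskorn--Pham singularities. For these we compute both invariants.

\begin{theorem}\label{thm:threefold}
Let $r\ge4$ be an even integer. Let $\alpha,\beta$ be positive integers such that
\[
\alpha\equiv-1 \pmod r,\qquad \beta\equiv 2\pmod{2r},\qquad t:=\left\lfloor\frac{r\alpha}{2\alpha+\beta}\right\rfloor\ge1 .
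\]
Let $o$ be the image of the origin in
\[
X=(x^2-y^2=z_1^\alpha+z_2^\beta)\ \subset\ \bA^4\big/\tfrac1{2r}(1,r+1,-2,1).
\]
Then $o\in X$ is an isolated klt singularity, and
\[
\mld(o,X)=\frac12+\frac1r,\qquad \mldK(o,X)=1-\frac tr .
\]
\end{theorem}

For example, let $r\ge 6$ be even, $\alpha=r-1$, and $\beta=r^2-4r+2$. Then $t=\lfloor\frac{r-1}{r-2}\rfloor=1$. As $r$ grows, $\mld$ decreases to $\frac12$, while $\mldK=1-\frac1r$ increases to $1$. Other choices of the exponents give the following.

\begin{corollary}\label{cor:cone}
For every rational number $a\in(\frac12,1)$, there is a $\bQ$-factorial quasi-homogeneous isolated klt threefold singularity $o\in X$ with $\mldK(o,X)=a$. If $a\in(\frac35,\frac34)$, then $X$ can be chosen to be a K-semistable Fano cone.
\end{corollary}

From dimension $4$ on, the conjecture fails for terminal singularities as well.

\begin{theorem}\label{thm:terminal}
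Let $n\ge4$. For every rational number $a\in(1,\frac32]$, there is an $n$-dimensional $\bQ$-factorial isolated terminal singularity $o\in X$ with $\mldK(o,X)=a$.
\end{theorem}

\noindent\textbf{Sketch of proofs.} Our counterexamples are quotients $X=W/G$ of a hypersurface $W=(UV=f(z))$ by a cyclic group. A generator of $G$ rescales the variables $z_i$ and, up to a scalar, exchanges $U$ and $V$.

The hypersurface $W$ is birational to the torus with coordinates $U,z_i$. Using the logarithmic volume form of this torus, we show that every divisor over $o\in X$ whose log discrepancy is close to the mld comes from a monomial valuation $v$. Its log discrepancy is $\sum v(z_i)$, which does not involve $f$. For suitable weights of the action, these log discrepancies run through a long arithmetic progression with a small step.

The polynomial $f$ decides which of these divisors are Koll\'ar components. The preimage of a Koll\'ar component under a quasi-\'etale cover is irreducible; this fact comes from \cite{Xu14,LX20}. So $v$ has to be $G$-invariant, and then $v(U)=v(V)=\frac12v(f)$. Since $v$ takes integer values on $\bC(X)$, we get a parity condition on $v(f)$ (Proposition \ref{prop:formula}). Now $v(f)$ is only piecewise linear in the weights $v(z_i)$. With two monomials of high degree in $f$, we can make the parity wrong up to any chosen term of the progression, and right from that term on. The chosen term is then $\mldK(o,X)$.

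The bookkeeping with weights follows the toric method for hyperquotient singularities in \cite{Rei87}.

\section{Preliminaries}

We work over $\bC$ and follow the terminology of \cite{KM98}. A singularity $o\in X$ is a normal variety with a closed point. From now on the boundary is zero. For a rational vector $u=(u_i)$, we write $|u|:=\sum u_i$. Unless another modulus is given, $\equiv$ denotes congruence modulo $\bZ$ in each entry.

\subsection{Log discrepancies}

A \emph{divisorial valuation} of $\bC(X)$ has the form $v=c\cdot\ord_E$, where $c>0$ and $E$ is a prime divisor over $X$. If $X$ is $\bQ$-Gorenstein, its log discrepancy is $A_X(v):=c\cdot A_X(E)$. The number $\mld(o,X)$ is the infimum of $A_X(E)$ over all prime divisors $E$ with center $o$.

For a nonzero rational $m$-canonical form $\theta$ on $X$, we set
\[
A_\theta(v):=c\left(1+\tfrac1m\ord_E(\theta)\right).
\]
Thus $A_X(v)=A_\theta(v)$ if $\theta$ generates $\mathcal O_X(mK_X)$ at the center of $v$.

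A valuation $v$ of $\bC(t_1,\dots,t_n)$ is \emph{monomial} if its value on every Laurent polynomial is the minimum of its values on the monomials that occur in it.

\begin{lemma}\label{lem:forms}\leavevmode
\begin{enumerate}
\item Let $\pi\colon W\to X$ be a finite surjective morphism of normal varieties, and $v$ a divisorial valuation of $\bC(W)$. Then $A_{\pi^*\theta}(v)=A_\theta(v|_{\bC(X)})$. In particular, if $X$ is $\bQ$-Gorenstein and $\pi$ is \'etale in codimension one, then $A_W(v)=A_X(v|_{\bC(X)})$.
\item Let $\Omega=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}$, and let $v$ be a divisorial valuation of $\bC(t_1,\dots,t_n)$. Then $A_\Omega(v)\ge0$, with equality if and only if $v$ is monomial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $E'$ lies over $E$ with ramification index $e$, then $\ord_{E'}(\pi^*\theta)+m=e(\ord_E(\theta)+m)$. See \cite[Proof of Proposition 5.20]{KM98}.

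(2) The function $A_\Omega$ is the log discrepancy for the simple normal crossing pair formed by $(\bP^1)^n$ and its toric boundary. This pair is lc, and its lc places are exactly the toric divisors. See \cite[Section 5]{JM12}.
\end{proof}

\subsection{Koll\'ar components}

\begin{definition}
Let $o\in X$ be a klt singularity. A prime divisor $S$ over $X$ is a \emph{Koll\'ar component} over $o\in X$ if there is a projective birational morphism $Y\to X$ from a normal variety such that
\begin{enumerate}
\item it is an isomorphism over $X\setminus\{o\}$, and its fiber over $o$ has support $S$,
\item $(Y,S)$ is plt near $S$, and
\item $-S$ is $\bQ$-Cartier and ample over $X$.
\end{enumerate}
\end{definition}

\begin{lemma}[{\cite[Lemma 2.13]{LX20}}]\label{lem:cover}
Let $\tilde o\in W$ be a klt singularity. Let $G$ be a finite group acting on $W$, freely in codimension one and fixing $\tilde o$. Let $o\in X=W/G$ be the quotient.
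\begin{enumerate}
\item If $S$ is a Koll\'ar component over $o\in X$, then exactly one prime divisor over $W$ lies above $S$. It is a $G$-invariant Koll\'ar component over $\tilde o\in W$.
\item Every $G$-invariant Koll\'ar component over $\tilde o\in W$ arises in this way.
\end{enumerate}
\end{lemma}

The next criterion is standard (cf.\ \cite{IP01}). We include the argument.

\begin{lemma}\label{lem:weighted}
Let $F\in\bC[t_0,\dots,t_n]$ vanish at the origin, let $\lambda\in\bQ_{>0}^{n+1}$, and let $F_\lambda$ be the part of $F$ of lowest $\lambda$-weight. Assume that the schemes $W=(F=0)$ and $(F_\lambda=0)$ are klt varieties, and that the latter is not a coordinate hyperplane.

Then the weight filtration on $\bC[W]$ comes from a valuation $v_\lambda$, with associated graded ring $\bC[t_0,\dots,t_n]/(F_\lambda)$. Moreover, $v_\lambda$ is a multiple of $\ord_S$ for a Koll\'ar component $S$ over the origin of $W$.
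\end{lemma}

\begin{proof}
The graded ring of the filtration is $\bC[t_0,\dots,t_n]/(F_\lambda)$. It is a domain, so the filtration comes from a valuation.

Rescale $\lambda$ to a primitive integer vector, and let $D$ be the weight of $F_\lambda$. The extended Rees algebra of the filtration is the coordinate ring of
\[
\cW=\big(\tau^{-D}F(\tau^{\lambda_0}t_0,\dots,\tau^{\lambda_n}t_n)=0\big)\subset\bA^{n+1}\times\bA^1_\tau .
\]
The Cartier divisor $\cW_0=(\tau=0)$ is the klt variety $(F_\lambda=0)$, and its complement is $W\times\bG_m$. Hence $\cW$ is normal, and $(\cW,\cW_0)$ is plt by inversion of adjunction \cite[Theorem 5.50]{KM98}.

The weighted blow-up $Y\to W$ is the quotient of $\cW\setminus(t_0=\dots=t_n=0)$ by $\bG_m$, acting with weights $(\lambda,-1)$. Its exceptional divisor $S$ is the image of $\cW_0$. The divisor $-S$ is ample over $W$, and $\ord_S$ is proportional to $v_\lambda$.

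The variety $Y$ is covered by the quotients of the slices $\cW\cap(t_i=1)$ by $\bmu_{\lambda_i}$. Each slice forms a plt pair with its divisor $(\tau=0)$, since its product with $\bG_m$ is \'etale over $\cW$. Stabilizers are trivial where $\tau\ne0$, and also where all the $t_j$ are nonzero. So $\bmu_{\lambda_i}$ acts freely in codimension one. By \cite[Proposition 5.20]{KM98}, $(Y,S)$ is plt.
\end{proof}

\subsection{Normalized volumes}

The following facts are needed only for the last assertion of Corollary \ref{cor:cone} and in Section \ref{sec:discussions}.

The normalized volume of a valuation $v$ centered at an $n$-dimensional klt singularity $o\in X$ is $A_X(v)^n\mathrm{vol}(v)$. Its infimum over all such $v$ is the local volume $\nvol(o,X)$ \cite{Li18}. If $X$ is affine and $\bC[X]$ is positively graded with vertex $o$, then the grading defines a Koll\'ar component. We call $X$ a (quasi-regular) \emph{K-semistable Fano cone} if this component, with its different, is a K-semistable log Fano pair.

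\begin{theorem}\label{thm:volume}
Let $o\in X$ be an $n$-dimensional klt singularity.
\begin{enumerate}
\item A Koll\'ar component minimizes the normalized volume if and only if it is K-semistable \cite[Theorem 1.2]{LX20}.
\item The minimizer is unique up to scaling \cite[Theorem 1.1]{XZ21}.
\item In the setting of Lemma \ref{lem:cover}, we have $\nvol(\tilde o,W)=|G|\cdot\nvol(o,X)$ \cite[Theorem 1.3]{XZ21}. Passing from a Koll\'ar component to the divisor above it also multiplies the normalized volume by $|G|$ \cite[Lemma 2.13]{LX20}.
\item The order of the local fundamental group of the smooth locus of $X$ at $o$ is at most $n^n/\nvol(o,X)$ \cite[Corollary 1.4]{XZ21}.
\end{enumerate}
\end{theorem}

\section{Koll\'ar components over hyperquotient singularities}\label{sec:hyperquotient}

\subsection{The singularities}

Throughout this section we fix the following data:
\begin{itemize}
\item an integer $d\ge2$ and a positive even integer $r$;
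\item a vector $w=(w_1,\dots,w_d)\in\bZ^d$ with $\gcd(w_1,\dots,w_d)=1$;
\item a nonzero polynomial $f\in\bC[z_1,\dots,z_d]$, all of whose monomials $z^m$ satisfy $\langle w,m\rangle\equiv2\pmod{2r}$.
\end{itemize}
The last condition forces $f(0)=0$. Put $U=x+y$ and $V=x-y$, and let
\[
W:=(x^2-y^2=f(z))=(UV=f(z))\subset\bA^{d+2}.
\]
Let $\zeta$ be a primitive $2r$-th root of unity. Let $G\cong\bmu_{2r}$ be generated by the automorphism $g$ with
\[
g^*x=\zeta x,\qquad g^*y=\zeta^{r+1}y=-\zeta y,\qquad g^*z_i=\zeta^{w_i}z_i .
\]
The equation of $W$ is multiplied by $\zeta^2$, so $G$ acts on $W$. Note that
\begin{equation}\label{eq:swap}
g^*U=\zeta V,\qquad g^*V=\zeta U .
\end{equation}
Let $\pi\colon W\to X:=W/G$ be the quotient, $\tilde o\in W$ the origin, and $o:=\pi(\tilde o)$. Thus $\dim X=d+1$.

\begin{lemma}\label{lem:klt}\leavevmode
\begin{enumerate}
\item For every nonzero polynomial $h(z_1,\dots,z_d)$, the hypersurface $(UV=h)$ is a klt variety. Its singular locus is $(U=V=h=dh=0)$.
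\item The group $G$ acts freely on $W\setminus(x=y=0)$. Hence $\pi$ is \'etale in codimension one, and $X$ is klt.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The polynomial $UV-h$ is irreducible, and the Jacobian criterion gives the singular locus. This locus has codimension at least two, so the hypersurface is normal.

Near a singular point, choose affine coordinates $z_i$ centered at it such that $h$ does not vanish identically on the $z_1$-axis. Setting $z_d,\dots,z_2$ equal to zero one at a time gives a chain of normal hypersurfaces of the same shape. It ends with a Du Val singularity of type $A$. Applying inversion of adjunction along the chain shows that the point is klt.

(2) Since $r$ is even, both $1$ and $r+1$ are prime to $2r$. The locus $W\cap(x=y=0)$ has codimension two in $W$. The last assertion follows from \cite[Proposition 5.20]{KM98}.
\end{proof}

For $u\in\bQ_{>0}^d$, let $u(f)$ be the minimum of $\langle u,m\rangle$ over the monomials $z^m$ of $f$.

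\begin{definition}\label{def:admissible}
Let
\[
\cN:=\{u\in\bQ_{>0}^d\mid u\equiv sw\text{ for some }s\in\tfrac1{2r}\bZ\}.
\]
We call $u\in\bQ_{>0}^d$ \emph{admissible} if the number $s=\frac12u(f)$ satisfies $rs\in\bZ$ and $u\equiv sw$. We set
\[
\nu:=\min\{|u|\mid u\in\cN\},\qquad \kappa:=\min\{|u|\mid u\text{ is admissible}\}.
\]
\end{definition}

Admissible vectors lie in $\cN\subset\frac1{2r}\bZ^d$, and $(2,\dots,2)$ is admissible. So both minima exist. Since the $w_i$ have no common factor, $sw\equiv\sigma w$ holds if and only if $s\equiv\sigma$. Hence, for $u\in\bQ^d_{>0}$ with $u\equiv\sigma w$,
\begin{equation}\label{eq:parity}
u\text{ is admissible}\quad\Longleftrightarrow\quad r\sigma\in\bZ\ \text{ and }\ u(f)-2\sigma\in2\bZ .
\end{equation}

\subsection{Divisors with small log discrepancy}

We have $\bC(W)=\bC(U,z_1,\dots,z_d)$, and monomial valuations are understood with respect to these coordinates. Let
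\[
\Omega:=\frac{dU}U\wedge\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_d}{z_d}.
\]
The Poincar\'e residue that generates $\omega_W$ is $\pm z_1\cdots z_d\,\Omega$. So every divisorial valuation $v$ with a center on $W$ satisfies
\begin{equation}\label{eq:A}
A_W(v)=A_\Omega(v)+\sum_{i=1}^dv(z_i).
\end{equation}

\begin{lemma}\label{lem:small}
Let $E$ be a prime divisor over $X$ with center $o$, and let $v$ be an extension of $\ord_E$ to $\bC(W)$. Put $s:=v(x)$ and $u:=(v(z_1),\dots,v(z_d))$. Then:
\begin{enumerate}
\item $2rs\in\bZ$, $u\equiv sw$, and $v(y)\equiv(r+1)s$. In particular, $u\in\cN$.
\item $A_X(E)-|u|\in\frac12\bZ_{\ge0}$.
\item If $A_X(E)=|u|$, then
\[
v(U)+v(V)=u(f),\qquad s=\min\{v(U),v(V)\},\qquad rs\in\bZ .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functions $x^{2r}$, $z_i/x^{w_i}$ and $y/x^{r+1}$ are $G$-invariant, so $v$ takes integer values on them. The entries of $u$ are positive because $v$ is centered at $\tilde o$.

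(2) By Lemma \ref{lem:forms} and \eqref{eq:A}, we have $A_X(E)-|u|=A_\Omega(v)\ge0$. By \eqref{eq:swap},
\[
g^*\frac{dU}U=\frac{dV}V=\frac{df}f-\frac{dU}U .
\]
Since $df\wedge dz_1\wedge\dots\wedge dz_d=0$, we get $g^*\Omega=-\Omega$. So $\Omega^{\otimes2}=\pi^*\theta$ for a rational bicanonical form $\theta$ on $X$. Lemma \ref{lem:forms}(1) now gives
\[
A_\Omega(v)=A_\theta(\ord_E)=1+\tfrac12\ord_E(\theta)\in\tfrac12\bZ .
\]

(3) Here $A_\Omega(v)=0$, so $v$ is monomial by Lemma \ref{lem:forms}(2). Thus $v(U)+v(V)=v(f)=u(f)$. The Laurent polynomials $U$ and $V=f(z)U^{-1}$ have no monomial in common. Therefore
\[
v(U+V)=v(U-V)=\min\{v(U),v(V)\}.
\]
In other words, $v(x)=v(y)=\min\{v(U),v(V)\}$. By (1), we have $s\equiv(r+1)s$, that is, $rs\in\bZ$.
\end{proof}

\subsection{The parity condition}

All our results are deduced from the following proposition.

\begin{proposition}\label{prop:formula}
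We have $\mld(o,X)\ge\nu$ and
\[
\min\{\kappa,\nu+\tfrac12\}\le\mldK(o,X)\le\kappa .
\]
In particular, if $\kappa\le\nu+\frac12$, then $\mldK(o,X)=\kappa$.
\end{proposition}

\begin{proof}
The bound on $\mld(o,X)$ follows from Lemma \ref{lem:small}(1) and (2).

For the lower bound on $\mldK(o,X)$, let $S$ be a Koll\'ar component over $o\in X$ with $A_X(S)<\nu+\frac12$. Take $v,s,u$ as in Lemma \ref{lem:small} for $E=S$. Since $|u|\ge\nu$, part (2) of that lemma gives $A_X(S)=|u|$, so part (3) applies. By Lemma \ref{lem:cover}(1), the valuation $v$ is $G$-invariant. Hence $v(U)=v(V)$ by \eqref{eq:swap}, and so $s=\frac12u(f)$. We also know that $rs\in\bZ$ and $u\equiv sw$. Thus $u$ is admissible, and $A_X(S)=|u|\ge\kappa$.

For the upper bound, let $u$ be admissible and put $s=\frac12u(f)$. Give $(x,y,z)$ the weights $\lambda=(s,s,u)$. The lowest-weight part of the equation of $W$ is $UV-f_u(z)$, where $f_u\ne0$ is the lowest-weight part of $f$. It defines a klt variety by Lemma \ref{lem:klt}(1). By Lemma \ref{lem:weighted}, the valuation $v_\lambda$ is given by a Koll\'ar component over $\tilde o\in W$. This component is $G$-invariant, since $G$ acts diagonally on $(x,y,z)$. By Lemma \ref{lem:cover}(2),
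\[
v_\lambda|_{\bC(X)}=c\cdot\ord_S
\]
for some $c>0$ and some Koll\'ar component $S$ over $o\in X$.

We claim that $c$ is an integer. Admissibility says that $\lambda\equiv s\cdot(1,r+1,w)$ and $rs\in\bZ$. So every $G$-invariant monomial in $x,y,z$ has integral $\lambda$-weight. The initial form of a nonzero element of $\bC[W]^G$ is a nonzero homogeneous invariant of the graded ring, and hence a linear combination of invariant monomials. Thus $v_\lambda$ takes integer values on $\bC[W]^G$, and on its fraction field $\bC(X)$. This proves the claim.

Finally, $U,z_1,\dots,z_d$ are algebraically independent in the graded ring $\bC[U,V,z]/(UV-f_u)$. So $v_\lambda$ is monomial. By Lemma \ref{lem:forms} and \eqref{eq:A},
\[
A_X(S)\le c\cdot A_X(S)=A_W(v_\lambda)=|u|. \qedhere
\]
\end{proof}

\section{Proofs of main results}

\subsection{Case of threefolds}

\begin{proof}[Proof of Theorem \ref{thm:threefold}]
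We apply Section \ref{sec:hyperquotient} with $d=2$, $w=(-2,1)$, and $f=z_1^\alpha+z_2^\beta$. This is allowed, since $-2\alpha\equiv\beta\equiv2\pmod{2r}$.

By Lemma \ref{lem:klt}, $X$ is klt and $W\setminus\{\tilde o\}$ is smooth. Every point of $\bA^4$ with a nontrivial stabilizer lies on the $z_1$-axis, which meets $W$ only at $\tilde o$. So the singularity $o\in X$ is isolated.

If $u\in\cN$, then $u_1+2u_2$ is a positive integer. If this integer is at least $2$, then $|u|>1$. Otherwise
\begin{equation}\label{eq:chain}
u=(1-2\sigma,\sigma),\qquad 0<\sigma<\tfrac12,\qquad |u|=1-\sigma .
\end{equation}
In particular $\nu>\frac12$.

Let $u$ have the form \eqref{eq:chain}, so that $u\equiv\sigma w$, and assume that $r\sigma\in\bZ$. Then
\[
u(f)-2\sigma=\min\{\alpha-2(\alpha+1)\sigma,\ (\beta-2)\sigma\}.
\]
The first entry is an odd integer, because $\alpha$ is odd and $r$ divides $\alpha+1$. The second is an even integer, because $2r$ divides $\beta-2$. By \eqref{eq:parity}, the vector $u$ is admissible if and only if the second entry is the minimum, that is, if and only if $\sigma\le\frac{\alpha}{2\alpha+\beta}$. The largest such $\sigma\in\frac1r\bZ$ is $\frac tr$, which lies in $(0,\frac12)$. Hence $\kappa=1-\frac tr<\nu+\frac12$, and Proposition \ref{prop:formula} gives $\mldK(o,X)=1-\frac tr$.

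It remains to compute $\mld(o,X)$. Let $E$ be a prime divisor with center $o$ and $A_X(E)<1$, and take $s,u$ as in Lemma \ref{lem:small}. Then $u$ has the form \eqref{eq:chain} with $\sigma\equiv s$. Since $|u|>\frac12$, we get $A_X(E)=|u|$, and then $r\sigma\in\bZ$. As $r$ is even, $\sigma\le\frac12-\frac1r$. So $A_X(E)\ge\frac12+\frac1r$.

Conversely, put $\sigma=\frac12-\frac1r$ and $u=(1-2\sigma,\sigma)$. Let $v$ be the monomial valuation with $v(U)=\sigma$ and $v(z_i)=u_i$. We have $v(V)=u(f)-\sigma>0$, so $v$ is centered at $\tilde o$. The element $g^2$ acts diagonally on $(U,z_1,z_2)$ with weights $\frac1r(1,-2,1)$. Since $(\sigma,u)\equiv\sigma\cdot(1,-2,1)$ and $r\sigma\in\bZ$, the valuation $v$ takes integer values on the fixed field of $g^2$, which contains $\bC(X)$. Therefore
\[
\mld(o,X)\le A_W(v)=|u|=\tfrac12+\tfrac1r. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cone}]
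Write $a=1-\frac tr$ with $r\ge4$ even. Then $1\le t\le\frac r2-1$. Choose a nonempty open interval $J\subset(\frac tr,\frac{t+1}r)$. If $a\in(\frac35,\frac34)$, we choose it inside $(\frac14,\frac25)$.

The condition $\frac\alpha{2\alpha+\beta}\in J$ says that $\beta/\alpha$ lies in a fixed open interval of positive numbers. By Dirichlet's theorem, there are arbitrarily large primes $\alpha\equiv-1\pmod r$. For a large one, the condition holds for two positive integers $\beta\equiv 2\pmod{2r}$ that differ by $2r$. We take one that is not divisible by $\alpha$. Theorem \ref{thm:threefold} gives an isolated klt singularity $o\in X$ with $\mldK(o,X)=a$.

Since $\gcd(\alpha,\beta)=1$, the polynomial $f=z_1^\alpha+z_2^\beta$ is irreducible. So $U$ is a prime element of $\bC[W]$, and $\bC[W][U^{-1}]=\bC[U^{\pm1},z_1,z_2]$ is factorial. By Nagata's criterion, $\bC[W]$ is factorial. Hence $X$ is $\bQ$-factorial. The grading of $\bC[W]$ in which $(x,y,z_1,z_2)$ have degrees $(\alpha\beta,\alpha\beta,2\beta,2\alpha)$ is preserved by $G$. So $X$ is quasi-homogeneous.

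Now let $a\in(\frac35,\frac34)$. Our choice of $J$ gives $\beta<2\alpha$ and $\alpha<2\beta$. Under these inequalities, Collins and Sz\'ekelyhidi \cite[Section 8]{CS19} show that $W=(UV=z_1^\alpha+z_2^\beta)$ carries a Ricci-flat K\"ahler cone metric. Its Reeb vector $\xi$ lies in the Lie algebra of the torus acting diagonally on $(U,V,z_1,z_2)$. In particular $(W,\xi)$ is K-semistable, so the weight valuation of $\xi$ minimizes the normalized volume \cite{LX18}.

By Theorem \ref{thm:volume}(2), this valuation is $G$-invariant. Hence $U$ and $V$ have the same weight, and $\xi$ is proportional to the grading above. By Theorem \ref{thm:volume}(3), the induced grading of $\bC[X]$ minimizes the normalized volume on $X$. By Theorem \ref{thm:volume}(1), $X$ is a K-semistable Fano cone.
\end{proof}

\subsection{Singularities with a prescribed value}

\begin{proof}[Proof of Theorem \ref{thm:main}]
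Log discrepancies over a klt singularity of index $N$ lie in $\frac1N\bZ_{>0}$, so $\MldK_{n,\emptyset}\subset\bQ$. Write the given number as $a=m+b$, where $0\le m\le n-3$ is an integer and $0<b\le1$.

Suppose first that $b=\frac1k$ for an integer $k$. Let
\[
X=\Big(\bA^{n-m}\big/\tfrac1{k(n-m)}(1,\dots,1)\Big)\times\bA^m .
\]
Its mld at the origin is $\frac1k+m$, and is computed by a toric divisor. A toric divisor centered at the origin is a Koll\'ar component. So $\mldK(o,X)=a$.

We may now assume that $\frac1{k+1}<b<\frac1k$ for an integer $k\ge1$. Put $d=n-1$, $e=n-2-m\ge1$, and
\[
w=(-k,\underbrace{k+1,\dots,k+1}_{e},\underbrace{0,\dots,0}_{m}).
\]
For rational $\sigma\in(\frac1{k+1},\frac1k)$, consider the vector
\[
u_\sigma:=\big(1-k\sigma,\underbrace{(k+1)\sigma-1,\dots,(k+1)\sigma-1}_{e},\underbrace{1,\dots,1}_{m}\big)\in\bQ_{>0}^d .
\]
It satisfies $u_\sigma\equiv\sigma w$. The function $\sigma\mapsto|u_\sigma|$ is affine with integer coefficients, and it increases from $m+\frac1{k+1}$ to $m+\frac ek$. So it takes the value $a$ at a unique rational point of the interval. We write this point as $\frac tr$, with $t,r$ positive integers and $r$ even.

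The monomials $P=z_1^{k+1}z_2^k$ and $Q=z_1z_2$ have $w$-weights $0$ and $1$. We may therefore apply Section \ref{sec:hyperquotient} to $r$, $w$, and
\[
f=PQ^{2r+2}+P^{2t}Q^2 .
\]
This gives an $n$-dimensional klt singularity $o\in X$.

We claim that every $u\in\cN$ with $|u|\le a$ equals some $u_\sigma$. The last $m$ entries of $u$ are positive integers, and $|u|<m+1$. So they are all equal to $1$, and $u_1+\dots+u_{e+1}\le b$. For $2\le i\le e+1$, the number $(k+1)u_1+ku_i$ is a positive integer, and it is less than $(k+1)b<\frac{k+1}k\le2$. So it equals $1$. Thus $u=u_\sigma$ with $\sigma=u_1+u_2$, as claimed.

The claim shows that $\nu>m+\frac1{k+1}$. Since $\frac1k-\frac1{k+1}\le\frac12$, we get $\nu+\frac12>m+\frac1k>a$.

The $u_\sigma$-weights of $P$ and $Q$ are $1$ and $\sigma$. Hence
\begin{equation}\label{eq:switch}
u_\sigma(f)-2\sigma=\min\{2r\sigma+1,\ 2t\}.
\end{equation}
By \eqref{eq:parity}, $u_\sigma$ is admissible if and only if $r\sigma$ is an integer and $r\sigma\ge t$. Together with the claim, this gives $\kappa=|u_{t/r}|=a$. By Proposition \ref{prop:formula}, $\mldK(o,X)=a$.
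\end{proof}

\subsection{Terminal singularities}

\begin{proof}[Proof of Theorem \ref{thm:terminal}]
Put $d=n-1\ge3$ and $w=(-1,1,\dots,1)$. Write $\frac{a-1}{d-2}=\frac tr$, with $t,r$ positive integers and $r$ even. Note that $t<r$. Choose integers $\alpha,\beta>r(2t+2)$ with $\alpha\equiv-2\pmod{2r}$ and $\beta\equiv2\pmod{2r}$. Put $P=z_1z_2$ and $Q=z_2$, and let $f$ be a general linear combination of
\[
PQ^{2r+2},\quad P^{2t}Q^2,\quad z_1^\alpha,\quad z_2^\beta,\ \dots,\ z_d^\beta .
\]
Each of these monomials has $w$-weight $2$ modulo $2r$. So Section \ref{sec:hyperquotient} gives an $n$-dimensional klt singularity $o\in X$.

The only common zero of the monomials is the origin. By Bertini's theorem and Lemma \ref{lem:klt}(1), $W\setminus\{\tilde o\}$ is smooth. All the weights of $G$ are prime to $2r$, so $G$ acts freely on $W\setminus\{\tilde o\}$, and $X\setminus\{o\}$ is smooth. An isolated hypersurface singularity of dimension at least $4$ is factorial \cite[Expos\'e XI, Corollaire 3.14]{SGA2}. Hence $X$ is $\bQ$-factorial.

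Let $u\in\cN$. For each $i\ge2$, the sum $u_1+u_i$ is a positive integer. Since $d\ge3$, it follows that $|u|>1$. So $\nu>1$. By Proposition \ref{prop:formula}, $\mld(o,X)>1$, and $X$ is terminal.

If moreover $|u|<2$, then all these sums equal $1$. In this case
\[
u=u_\sigma:=(1-\sigma,\sigma,\dots,\sigma)\equiv\sigma w,\qquad 0<\sigma<1,\qquad |u_\sigma|=1+(d-2)\sigma .
\]
Suppose that $r\sigma\in\bZ$. Then every entry of $u_\sigma$ is at least $\frac1r$. So $z_1^\alpha,z_2^\beta,\dots,z_d^\beta$ have $u_\sigma$-weight greater than $2t+2$, while $P^{2t}Q^2$ has weight $2t+2\sigma$. Thus \eqref{eq:switch} holds again. By \eqref{eq:parity}, $u_\sigma$ is admissible if and only if $r\sigma$ is an integer and $r\sigma\ge t$. Therefore
\[
\kappa=1+(d-2)\tfrac tr=a\le\tfrac32<\nu+\tfrac12 ,
\]
and $\mldK(o,X)=a$ by Proposition \ref{prop:formula}.
\end{proof}

\section{Discussions}\label{sec:discussions}

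\subsection{The role of the dimension and of the local volume}\label{sec:volumes}

The mld of a klt surface singularity is computed by a Koll\'ar component \cite{LX23}. So $\MldK_{2,\emptyset}$ satisfies the ACC by \cite{Ale93}, and $3$ is the smallest dimension of a counterexample without boundary.

Fix $n$ and $\epsilon>0$, and consider the $n$-dimensional klt singularities with $\nvol(o,X)\ge\epsilon$. By \cite{XZ24}, $\mldK(o,X)$ is bounded from above in terms of $n$ and $\epsilon$. By Theorem \ref{thm:volume}(4), so is the Cartier index of $K_X$ at $o$. Hence $\mldK$ takes only finitely many values on these singularities.

Along any sequence on which $\mldK$ is strictly increasing, the local volumes must therefore tend to zero. For the singularities of Section \ref{sec:hyperquotient}, Theorem \ref{thm:volume}(4) gives $\nvol(o,X)\le\frac{n^n}{2r}$. Corollary \ref{cor:cone} shows that K-semistability cannot replace the lower bound on the volume.

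\subsection{Comparison with the minimal log discrepancy}

Our examples do not contradict Shokurov's conjecture. In Theorem \ref{thm:threefold}, the mld depends only on $r$, and it decreases with $r$. They also do not contradict the weaker conjecture of \cite{Zhu24a} that $\mldK$ is bounded from above in each dimension.

By Theorem \ref{thm:threefold}, the ratios $\mldK/\mld$ of threefold singularities include a dense subset of $[1,2]$. The factor $2$ is the order of the permutation that $G$ induces on $U$ and $V$. This suggests that a bounded factor may be all that separates the two invariants.

\begin{question}
Is there a constant $C(n)$ such that $\mldK(o,X)\le C(n)\cdot\mld(o,X)$ for every $n$-dimensional klt singularity $o\in X$?
\end{question}

\end{document}
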